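# Inhomogeneous Einstein metrics on $\mathbb{CP}^3,\dots,\mathbb{CP}^7$ without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao-Labora and Rodríguez-Vázquez proved, with computer assistance, that $\mathbb{CP}^n$ carries an inhomogeneous Einstein metric for $3\le n\le 7$. We give a proof that can be checked by hand. It is a connectedness argument on a triangle of initial conditions. The restriction $n\le7$ enters only through a Sturm comparison along an explicit singular Einstein metric.

## 1. Introduction

The homogeneous Einstein metrics on $\mathbb{CP}^n$ are the Fubini–Study metric and, for odd $n$, Ziller's metric [Zi]. The first inhomogeneous examples were found in 2026.

**Theorem** (Cao-Labora and Rodríguez-Vázquez [CR]). *For each $n\in\{3,4,5,6,7\}$ there is an inhomogeneous Einstein metric on $\mathbb{CP}^n$.*

To my knowledge, the proof in [CR] is the only previous one. It constructs $\mathrm{SO}(n+1)$-invariant power series solutions at both singular orbits and bounds their tails explicitly. It then continues them with a validated ODE solver and verifies a zero of a four-dimensional matching map in interval arithmetic.

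**What is new** is a proof of the whole theorem without power series, numerical integration or a computer. Its numerical input is four values of an integral of a polynomial and the signs of five quadratic discriminants. We do not show that our metrics coincide with those of [CR], and we make no claim for $n\ge8$.

We use the ansatz of [CR], but shoot from the complex quadric only. The initial conditions form a triangle, with an open subset $\mathcal E$ on which a certain function changes sign (§3). A trajectory on the boundary of $\mathcal E$ either ends in one of two stable ways or closes up on $\mathbb{RP}^n$ (§4). The base of the triangle consists of explicit solutions (§5). It contains both kinds of stable ending, separated by one point, and that point lies in $\mathcal E$ (§6). Connectedness then gives the metric (§7).

The explicit solutions are those of Bérard-Bergery [BB] and Page–Pope [PP]. Counting zeros near a singular Einstein metric is an idea of Böhm [Bö]; see also [FH, NW]. Two-parameter shooting by plane topology goes back to McLeod–Serrin [MS].

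Besides standard curvature formulas and the unstable manifold theorem [HPS], we use three general facts.

**(F1)** A Lipschitz metric on a closed manifold of dimension at least 3, which is smooth and Einstein off finitely many closed submanifolds of codimension at least 2, is a smooth Einstein metric in harmonic coordinates [ST, Theorem 6.1]. These coordinates are $C^1$ functions of the original ones, so the diffeomorphism type is unchanged.

**(F2)** For a homogeneous Einstein metric on $\mathbb{CP}^n$, every geodesic is an orbit of a one-parameter group of isometries [Zi, Ta]. Hence the Jacobi operator has constant eigenvalues along each geodesic. This test for inhomogeneity is also the one used in [CR].

**(F3)** If a compact subset of a closed disc separates two boundary points, then so does one of its components. That component meets both boundary arcs between the two points. See [Ne, Chapter V].

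## 2. The equations

Put $m=n-1\ge2$. The orbits of $\mathrm{SO}(n+1)$ on $\mathbb{CP}^n$ are those of the points $[\cos r\,e_1+i\sin r\,e_2]$, $0\le r\le\pi/4$. The two ends give $\mathbb{RP}^n$ and the quadric. The tangent space of a principal orbit is $\mathfrak n_0\oplus\mathfrak n_1\oplus\mathfrak n_2$, with bases $e_1\wedge e_2$, $\{e_1\wedge e_j\}_{j\ge3}$ and $\{e_2\wedge e_j\}_{j\ge3}$. Let $Q_i$ make the basis of $\mathfrak n_i$ orthonormal. At the quadric the circle tangent to $\mathfrak n_0$, which has period $\pi$, collapses. At $\mathbb{RP}^n$ the unit sphere tangent to $\mathfrak n_2$ collapses.

Consider
$$g=dt^2+h^2Q_0+f_1^2Q_1+f_2^2Q_2,$$
with $t$ increasing away from the quadric. The Ricci eigenvalues of an orbit are
$$r_0=\frac{m\,(h^4-(f_1^2-f_2^2)^2)}{2h^2f_1^2f_2^2},\qquad r_1=\frac m{f_1^2}+\frac{f_1^4-f_2^4-h^4}{2h^2f_1^2f_2^2},$$
and $r_2$, obtained from $r_1$ by exchanging $f_1$ and $f_2$. Let $L$ have eigenvalues $L_i=h'/h,\ f_1'/f_1,\ f_2'/f_2$ with multiplicities $1,m,m$, and let $H=\operatorname{tr}L$. By the standard formulas [EW; GZ, Proposition 1.14], the Ricci tensor of $g$ is diagonal, and $\operatorname{Ric}=\lambda g$ means
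$$L_i'+HL_i=r_i-\lambda,\qquad H^2-|L|^2=r_0+mr_1+mr_2-2m\lambda .$$
In particular $H'=-|L|^2-\lambda$.

Let a dot denote $d/ds=h\,d/dt$, and set
$$F=f_1f_2,\quad \varphi=\log\frac{f_2}{f_1},\quad q=\frac{h^2}F,\quad k=\frac{\dot h}h,\quad P=\frac{\dot F}F,$$
$$c=\cosh\varphi,\quad S=\sinh\varphi,\quad X=2S-\dot\varphi,\quad Y=2S+\dot\varphi=4S-X.$$
The equations become
$$\dot k+mPk=\tfrac m2q^2-2mS^2-\lambda h^2,\tag{1a}$$
$$\dot P+mP^2=2mqc-q^2-2\lambda h^2,\tag{1b}$$
$$\ddot\varphi+mP\dot\varphi=4Sc-2mqS,\tag{1c}$$
$$2kP+(m-\tfrac12)P^2+\tfrac12q^2+\tfrac12XY=2mqc-2\lambda h^2.\tag{1d}$$

Replace $P$ and $k$ by
$$y=q+P,\qquad \Theta=k+\tfrac{m-1}2P-\tfrac12q+mc .$$
The combinations (1b)$-$(1d) and (1a)$+\frac{m-1}2$(1b)$-\frac m2$(1d) do not contain $\lambda$. Together with (1c) they give the autonomous system
$$\begin{gathered}\dot\varphi=2S-X,\qquad \dot X=-(2c+mP)X+2mSy,\qquad \dot q=(2k-P)q,\\ \dot y=(2k-\tfrac12y)y+\tfrac12XY,\qquad \dot\Theta=-q\Theta+\tfrac m4(y^2-X^2).\end{gathered}\tag{2}$$
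Equation (1d) reads
$$\lambda h^2=mcy-P\Theta-\tfrac14(y^2+XY).\tag{3}$$
Conversely, a solution of (2) with $q>0$ determines $g$ up to scale. If $\lambda$ is defined by (3), then $\operatorname{Ric}=\lambda g$, and $\lambda$ is constant by Schur's lemma.

The set $X=y=0$ is invariant and contains the Fubini–Study metric. We blow it up by writing $X=\rho y$. With $\Xi=\Theta-(m-1)c$,
$$\dot\rho=2S(m-\rho^2)-2\Xi\rho+\tfrac12y\rho(\rho^2-1).\tag{4}$$
This gives a smooth system in $(\varphi,\rho,y,q,\Theta)$, which preserves the signs of $y$ and $q$. A *trajectory* is a maximal solution of this system, and $s_+$ denotes its final time.

When $q>0$ we also use
$$p=P/q,\qquad W=qF^{m+1},\qquad C=\frac{1-p^2}{2F}.$$
Thus $y=q(1+p)$. From (2) and (1b),
$$\dot p=-\tfrac12q(1-p^2)+\frac{XY}{2q},\qquad \dot C=-\frac{pXY}{2h^2},\tag{5}$$
$$\dot W=(2\Xi+y-2c)W,\qquad (pW)^{\displaystyle\cdot}=\big(2mc-q(1-p^2)-2\lambda F\big)W.\tag{6}$$

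## 3. The shooting triangle

For $\kappa\in[1,2]$, the point $(0,0,0,0,m+\kappa)$ is an equilibrium at which $k=\kappa$. It represents the quadric with cone angle $\pi\kappa$. We want $\kappa=2$, and need other values only for $n=3$.

The eigenvalues at this point are $2,2\kappa,2\kappa,0,-2\kappa-2$. Its local unstable manifold depends smoothly on $\kappa$. It is a graph over $(\varphi,y,q)$, tangent to $\rho=m\varphi/(\kappa+2)$. By the symmetry $(\varphi,\rho)\mapsto(-\varphi,-\rho)$, on this graph $\rho$ is $\varphi$ times a smooth positive function.

Fix a small $\varepsilon>0$. In the unstable manifold take the triangle
$$\Delta_\kappa=\{\varphi=a\ge0,\quad a+q=\varepsilon,\quad 0\le y\le2q\},\qquad\text{and put}\quad \Delta=\bigcup_{\kappa\in[1,2]}\Delta_\kappa .$$
Its *base* is the side $a=0$, and its *apex* is the vertex $q=y=0$. We identify $z\in\Delta$ with the trajectory through $z$ at $s=0$. If $a>0$, then $\varphi,\rho,Y>0$ for $s\le0$.

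Suppose $q>0$. As $s\to-\infty$, the functions $F$ and $p$ have limits $F_0>0$ and $p_0\ge-1$, and (3) gives
$$\lambda F_0=m-\kappa p_0.\tag{7}$$
By (5), $(1-p)\exp(-\frac12\int y\,ds)$ is nonincreasing for $s\le0$. Hence $p_0\le1$, with equality only at the vertex $a=0$, $p=1$. So $\lambda>0$, except at this vertex when $m=\kappa=2$. Call that exceptional point $z_0$.

The functions $\hat\varphi=\varphi/a$ and $\hat\rho=\rho/a$ extend continuously to the base. There they are a nonzero solution of the linearised system
$$\dot{\hat\varphi}=2\hat\varphi-y\hat\rho,\qquad \dot{\hat\rho}=2m\hat\varphi-(2\Theta-2m+2+\tfrac12y)\hat\rho.\tag{8}$$
On all of $\Delta$ we have $\hat\rho>0$ for $s\le0$. Define
$$\mathcal E=\{z\in\Delta:\ \hat\rho\text{ takes a negative value}\},\qquad \Gamma=\overline{\mathcal E}\setminus(\mathcal E\cup\{z_0\}).$$
The set $\mathcal E$ is open in $\Delta$. Outside $\mathcal E$ we have $\hat\rho>0$ at all times, because a double zero of $\hat\rho$ would force $\hat\varphi\equiv\hat\rho\equiv0$.

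**Lemma 1.** *Let $z\in\Gamma$.*

1. *At no time do both $\rho>\sqrt m$ and $\Xi<0$ hold.*
2. *$|P|\le q$ at all times, and $z$ is not an interior point of the side $y=2q$.*
3. *If $\varphi>0$ at all times, then $\int_0^s(2\Xi+y)$ is bounded below on $[0,s_+)$.*

*Proof.* System (2) gives
$$\dot\Xi=-q\Xi+\tfrac14(my^2-X^2)-(m-1)\big[(S-\tfrac12X)^2+S^2+qc\big],$$
$$\dot Y=(2c-mP)Y+2mS(P-q),\qquad (P-q)^{\displaystyle\cdot}=\big(2k-\tfrac12(P-q)\big)(P-q)+\tfrac12XY.$$
Along trajectories from $\Delta$, therefore, $\dot\Xi<0$ when $\Xi=0$ and $\rho\ge\sqrt m$. By (4), $\dot\rho>0$ when $\rho=\sqrt m$ and $\Xi<0$. So $\{\rho>\sqrt m,\ \Xi<0\}$ is forward invariant. Since $4S=X+Y$, the set $\{X>0,\ Y>0,\ P>q\}$ is forward invariant too.

Both sets are open, and $\rho>0$ in them. If $z$ entered either, all nearby trajectories would keep $\rho>0$ forever, contradicting $z\in\overline{\mathcal E}$. This proves part 1. Interior points of the side $y=2q$ enter the second set immediately. More generally, $P-q$ cannot become positive unless $XY>0$ at some time when $P>q$. Together with $y\ge0$, this proves part 2.

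For part 3, the function $\log\min(\rho,\sqrt m)+\int_0^s(2\Xi+y)$ is nondecreasing. Where $\rho<\sqrt m$, its derivative is $2S(m-\rho^2)/\rho+\frac12y(1+\rho^2)\ge0$. Where $\rho>\sqrt m$, use part 1. ∎

## 4. How trajectories in $\Gamma$ end

Let $\nu=(\log qe^{-\varphi})^{\displaystyle\cdot}=2k-P-\dot\varphi$. By (1a)–(1c),
$$\dot\nu+mP\nu=(m+1)q^2-2mqe^{-\varphi}-4mS^2-4Sc,\tag{9}$$
and the same holds with $\varphi$ replaced by $-\varphi$. Both right-hand sides are positive when $q\ge3e^{|\varphi|}$. Hence the open set
$$\mathcal T=\{q>3e^{|\varphi|},\quad 2k-P>|\dot\varphi|\}$$
is forward invariant, and every trajectory with $qe^{-|\varphi|}\to\infty$ enters it. Let $\Gamma_0$ be the set of $z\in\Gamma$ that enter $\mathcal T$. It is open in $\Gamma$.

**Lemma 2.** *The apex is not in $\overline{\mathcal E}$. Every point of $\Gamma$ with $y=0$ and $a>0$ lies in $\Gamma_0$.*

*Proof.* If $y=0$ and $a>0$, then $\dot\varphi=2S$, so $\varphi>0$ and $s_+<\infty$. Also $0<\Theta\le\Theta(0)$ for $s\ge0$. By (4), $\rho$ stays positive, so $z\notin\mathcal E$.

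If $z\in\Gamma$, Lemma 1(3) gives $\int_0^{s_+}c\,ds<\infty$. Then $\varphi$ is bounded, and so is $\rho$ by (4). Therefore $q\to\infty$. This is impossible at the apex, and elsewhere it gives $z\in\Gamma_0$. ∎

Every $z\in\Gamma$ thus has $q>0$, $\lambda>0$ and $|p|\le1$. Since $H'\le-H^2/(2m+1)-\lambda$, its $t$-interval $(0,T)$ has length at most $\pi\sqrt{(2m+1)/\lambda}$. The volume density $V=hF^m$ is log-concave, so it has a finite limit at $T$. Moreover
$$|(F^{m+1})'|=(m+1)|p|V\le(m+1)V.\tag{10}$$
So $F$ has a finite limit $F_+$ at $T$. Let $\Gamma_1=\{z\in\Gamma:F_+>0\}$.

**Lemma 3.** *On $\Gamma_1$ we have $h\to0$ as $t\to T$. The set $\Gamma_1$ is open in $\Gamma$ and disjoint from $\Gamma_0$.*

*Proof.* Suppose that $F$ and $V$ both have positive limits. Then so do $h$ and $q$. Hence $s_+<\infty$, and $P$ and $y$ are bounded. Integrating (1b) gives $\int_0^{s_+}c\,ds<\infty$. By (2), $X$, $\varphi$ and $\Theta$ are bounded in turn, so the solution of (2) extends past $s_+$. Thus $\rho$ must blow up, and $y(s_+)=0$.

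If $X(s_+)=0$, then $X\equiv y\equiv0$ and $\varphi\ge0$, and (4) keeps $\rho$ bounded. Hence $X(s_+)>0$. If $Y(s_+)=0$, then at $s_+$ we have $S>0$, $\dot y=0$ and $\ddot y=-2mqSX<0$, contradicting $y\ge0$ before $s_+$. So $y$ crosses zero transversally while $X>0$. All nearby trajectories then end in the same way, with $\rho>0$ throughout. This contradicts $z\in\overline{\mathcal E}$.

Hence $V$, $h$ and $q$ tend to zero on $\Gamma_1$, and $\Gamma_1\cap\Gamma_0=\emptyset$.

For openness, choose a late time at which $V$ is very small, $V'<0$, and $F$ is close to $F_+$. The same holds on nearby trajectories, normalised by $F=1$ at $s=0$. On them $V$ decreases from then on, and the remaining $t$-length is uniformly bounded. By (10) they have $F_+>0$. ∎

The last paragraph proves slightly more, which we record for §7.

> $(*)$ If a trajectory has $\lambda>0$ and ends with $h\to0$ and $F_+>0$, then all nearby trajectories with $|p|\le1$ have $F_+>0$.

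Call a point of $\Gamma\setminus(\Gamma_0\cup\Gamma_1)$ *critical*.

**Proposition 4.** *A critical point with $a>0$ and $\kappa=2$ defines an inhomogeneous Einstein metric on $\mathbb{CP}^n$.*

*Proof.* By Lemma 2, $y>0$, so $X>0$. Since $F\to0$ and $|P|\le q$, we have $\int^{s_+}q\,ds=\infty$.

**Step 1: $\varphi$ changes sign.** Suppose that $\varphi>0$ throughout, and put $v=qe^{-\varphi}$. We have $4mS^2+4Sc\le(m+2)(e^{2\varphi}-1)$. So when $v\ge m-\frac12$, the right side of (9) is at least $q^2(m+1-2m/v)\ge q^2/3$.

Suppose that $v$ ever exceeds $m-\frac12$. Since $v\to0$ as $s\to-\infty$, it does so at a time when $\nu>0$, and both inequalities then persist. As $\dot\varphi\le2S\le q$, the ratio $w=\nu/q$ satisfies
$$\dot w\ge q\big(\tfrac13-(m+1)w-w^2\big).$$
So $w$ has a positive lower bound. Since $(\log v)^{\displaystyle\cdot}=wq$, we get $v\to\infty$. The trajectory enters $\mathcal T$, a contradiction.

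Hence $v\le m-\frac12$, so $q\le(2m-1)c$. Put $\sigma=\int_0^sc$ and $M=We^{2\sigma}$. By (6) and Lemma 1(3), $M$ has a positive lower bound for $s\ge0$. Near $s_+$, (6) also gives
$$(pM)^{\displaystyle\cdot}\ge\big[(1+2p+(2m-1)p^2)c-2\lambda F\big]M\ge\tfrac12cM.$$
Since $F\to0$, we have $p<0$ at times arbitrarily close to $s_+$. So the increasing function $pM$ is bounded above, and therefore $\sigma$ is bounded. Then $\varphi$ is bounded and $W$ is bounded away from zero. Thus $v=We^{-\varphi}/F^{m+1}\to\infty$, again a contradiction.

So $\varphi$ has a zero. Since $\dot\varphi=2S-X$, it is negative and decreasing afterwards.

**Step 2: $X$ and $y$ are small near the end.** Once $\varphi<0$ we have $XY<0$, so $p$ decreases by (5). It becomes negative because $F\to0$. From then on $F$ and $C$ decrease, so $1+p=O(F)$. Dividing (3) by $q$ gives
$$p\,\Theta=(1+p)\big(mc-\rho S+\tfrac14(\rho^2-1)y\big)-\lambda F.$$
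At late times when $\rho\ge1$, this gives $\Theta\le\lambda F/|p|$, and so $\Xi<0$. By Lemma 1(1), $\rho\le\sqrt m$ near $s_+$. Consequently
$$X=O(Fq),\qquad y=O(Fq),\qquad \Theta=O\big(F(c+q)\big).$$

**Step 3: the end is $\mathbb{RP}^n$.** Put $u=qe^{\varphi}=h^2/f_1^2$ and $d\tau=e^{-\varphi}ds$, so that $\int u\,d\tau=\infty$. Since $2k-P=(m+1)q-2mc+2\Theta-my$, Step 2 gives
$$(\log u)_\tau=(m+1)(u-1)-(m-1)e^{2\varphi}+O\big(F(1+u)\big),$$
$$\varphi_\tau=-1+e^{2\varphi}+O(Fu),\qquad(\log F)_\tau=-u+O(Fu).$$
If $u\ge3$ at a sufficiently late time, then $(\log u)_\tau\ge u$ from then on. So $u\to\infty$, and the trajectory enters $\mathcal T$. Hence $u<3$ eventually, and it follows that $\tau\to\infty$ and $\varphi\to-\infty$.

The function $\epsilon=F+e^{2\varphi}$ now decreases to zero, and for some constant $K$,
$$|(\log u)_\tau-(m+1)(u-1)|\le K\epsilon .$$
If $|u-1|>K\epsilon$ at a late time, then $u$ moves away from 1 forever, with $|(\log u)_\tau|\ge m|u-1|$. It then tends to infinity or decays exponentially, and both are excluded. Thus $u=1+O(\epsilon)$.

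It follows that $\log F$ and $\varphi$ are both $-(1+o(1))\tau$. So $\epsilon=O(F)$ and $\int F\,d\tau<\infty$. The $\tau$-derivatives of $\log u$ and of $\log f_1^2=\log F-\varphi$ are $O(F)$. Hence $h$ and $f_1$ tend to a common limit $\xi>0$. Using $d/dt=(f_1^2/hF)\,d/d\tau$ and $f_2=f_1e^\varphi$, we get $f_2'=-1+O(F)$, and so
$$h'=O(1),\qquad f_1'=O(1),\qquad f_2\to0,\qquad f_2'=-1+O(T-t).$$

**Step 4: smoothness.** As $s\to-\infty$, we have $\varphi,\dot\varphi=O(e^{2s})$, while $q$, $y$ and $k-2$ are $O(e^{4s})$. Both $t$ and $h$ are comparable to $e^{2s}$. So as $t\to0$,
$$h\to0,\qquad h'=2+O(t^2),\qquad f_i\to\sqrt{F_0},\qquad f_i'=O(1).$$
Let $r$ denote $t$ or $T-t$. The connection metrics
$$dr^2+4r^2Q_0+F_0Q_1+F_0Q_2,\qquad dr^2+\xi^2Q_0+\xi^2Q_1+r^2Q_2$$
are smooth on the normal bundles of the quadric and of $\mathbb{RP}^n$. In smooth coordinates, each of their $Q_i$-terms is bounded and has first derivatives $O(1/r)$. The metric $g$ is obtained by multiplying these terms by functions $1+O(r)$ with bounded derivative. So $g$ extends to a Lipschitz metric on $\mathbb{CP}^n$. By (F1) it is a smooth Einstein metric.

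**Step 5: inhomogeneity.** Along a normal geodesic, the Jacobi operator has eigenvalue $-f_i''/f_i$ on $\mathfrak n_i$ for $i=1,2$. These two eigenvalues agree at the quadric. Indeed, rotation by $\pi/2$ in the $e_1e_2$-plane fixes the initial point, reverses the geodesic, and exchanges $\mathfrak n_1$ and $\mathfrak n_2$.

If $g$ were homogeneous, they would agree everywhere by (F2). Then $f_1f_2'-f_2f_1'=F\varphi'$ would be constant. But $\varphi$ starts at zero, becomes positive, and later becomes negative. ∎

It remains to find such a critical point.

## 5. The base of the triangle

Consider any trajectory with $\varphi\equiv\rho\equiv0$, $q>0$ and $|p|\le1$. By (5), $C$ is constant.

**The case $p\equiv\pm1$.** Here (1d) says
$$dW/dF=2F^m(m-\lambda F).\tag{11}$$
If $p\equiv1$ and $\lambda>0$, then $F$ increases until $W$ vanishes, so $h\to0$ and $F_+>0$.

At the vertex $p=-1$ of the base, $F$ decreases from $F_0=(m+\kappa)/\lambda$, and $W=\int_F^{F_0}2f^m(\lambda f-m)\,df$. The integrand changes sign once. The value at $F=0$ is $2F_0^{m+1}\big(\frac{m+\kappa}{m+2}-\frac m{m+1}\big)>0$. So $W$ stays positive and $q\to\infty$.

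**The case $|p|<1$.** Scale the metric so that $C=1$, and put $x=-p$. Then
$$F=\tfrac12(1-x^2),\qquad \dot x=qF,\qquad y=q(1-x),$$
and (1d) becomes $W-xW_x=2F^m(m-\lambda F)$. Its solutions are the polynomials
$$W=2\ell\,xG-2(\lambda-2m)F^{m+1}+\beta x,\tag{12}$$
where
$$G(x)=\int_x^1F^m,\qquad \ell=m+(m+1)(\lambda-2m),\qquad \beta=W(1).$$
The trajectory continues until $W=0$ or $x=1$. There are three possibilities.

* If $\beta<0$, it ends with $h\to0$ and $F_+>0$.
* If $\beta>0$, then $x\to1$ and $q\to\infty$.
* If $\beta=0$, then $x\to1$ and $q\to2m/(m+1)$. We call the trajectory *conical*.

In the last two cases $W$ cannot vanish earlier. Indeed, by (9) the rational function $q=W/F^{m+1}$ satisfies $(F^{m+1}q_x)_x=F^{m-1}((m+1)q-2m)$, so it has no nonpositive local minimum in $(-1,1)$.

A trajectory from the base starts at $x_0=-p_0$, with $W=0$ and $W_x=2\kappa F^m$. Put
$$N(x)=m+2\kappa(m+1)x+m(2m+1)x^2,\qquad \Psi=2(\kappa+mx)F^{m+1}-NG .$$
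From (7) and $W_x=2\ell G-2mxF^m+\beta$ we get
$$\ell=\frac{N(x_0)}{1-x_0^2},\qquad \beta=\frac{\Psi(x_0)}{F(x_0)}.$$
In particular $x_0$ determines the trajectory, so $x_0\in[-1,1]$ is a continuous coordinate on the base.

Differentiation gives
$$\Psi'=4mF^{m+1}-N'G,\qquad \Psi'''=2mF^{m-1}\big(m-\kappa(m+1)x\big),$$
and $\Psi=\Psi'=\Psi''=0$ at $x=1$. So $\Psi>0$ just below 1, and by Rolle's theorem $\Psi$ has at most one zero in $[-1,1)$. Also $\Psi(-1)=2(m+1)(\kappa-m)G(-1)$. This proves the following.

**Lemma 5.** *If $\kappa<m$, the base has exactly one conical point $z_*$, at $x_0=x_*$. Base points with $x_0>x_*$ enter $\mathcal T$, and those with $x_0<x_*$ have $F_+>0$. If $\kappa=m=2$, all base points other than $z_0$ enter $\mathcal T$. For $m=2$, we have $x_*\to-1$ as $\kappa\uparrow2$.*

We need an upper bound for $\ell$ at $z_*$. Set
$$(\ell_2,\ell_3,\ell_4,\ell_5,\ell_6)=(\tfrac12,\ 1,\ \tfrac52,\ 5,\ 7).$$

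**Lemma 6.** *At $z_*$ we have $\ell\le\ell_m$, provided that $3\le m\le6$ and $\kappa=2$, or that $m=2$ and $\kappa<2$ is close to 2.*

*Proof.* Let $J=G/F^m$. Since $\Psi(x_*)=0$, we have $\ell=(\kappa+mx_*)/J(x_*)$. For $m=2$ this tends to zero as $\kappa\uparrow2$.

Now let $m\ge3$. We have
$$(m+1)xG\le(m+1)\int_x^1\zeta F(\zeta)^m\,d\zeta=F^{m+1},\tag{13}$$
so $J_x=-1+mxJ/F<0$. Evaluate the polynomial integral in $J(x)=(1-x^2)^{-m}\int_x^1(1-\zeta^2)^m\,d\zeta$ at one point $\bar x$ for each $m$:

| $m$ | $\int_0^1(1-\zeta^2)^m d\zeta$ | $\bar x$ | $J(\bar x)$ | $N(\bar x)/(1-\bar x^2)$ | $(2+m\bar x)/J(\bar x)$ |
|---|---|---|---|---|---|
| 3 | $16/35$ | $-1/3$ | $1.076\ldots$ | $0$ | $0.92\ldots$ |
| 4 | $128/315$ | $-1/6$ | $0.6346\ldots$ | $1.71\ldots$ | $2.10\ldots$ |
| 5 | $256/693$ | $-1/20$ | $0.4244\ldots$ | $3.94\ldots$ | $4.12\ldots$ |
| 6 | $1024/3003$ | $1/40$ | $0.3172\ldots$ | $6.75\ldots$ | $6.77\ldots$ |

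The last column exceeds the preceding one. This says that $\Psi(\bar x)>0$, so $x_*<\bar x$. Since $J$ decreases, $\ell$ is less than the entry in the last column, which is less than $\ell_m$. ∎

## 6. The Sturm comparison

**Proposition 7.** *Let $2\le m\le6$. Consider a conical trajectory, defined for all $s\in\mathbb R$, with $\ell\le\ell_m$ and with $\Theta>m-2$ near $s=-\infty$. Then no solution of (8) has $\hat\rho>0$ on all of $\mathbb R$.*

*Proof.* Suppose one does. Then $\mu=m\hat\varphi/\hat\rho$ is defined on $\mathbb R$ and satisfies
$$\dot\mu=-my-2\mu^2+(2\Theta+4-2m+\tfrac12y)\mu .$$
Let $b(x)=\frac38$ for $x\le0$ and $b(x)=\frac38-\frac x4$ for $x\ge0$. Put
$$d=\Theta+2-m+by-\mu,\qquad \alpha=2(\Theta+2-m)+(4b-\tfrac12)y.$$
Equations (3) and (2) give
$$x(m-\Theta)=m-\lambda F-\tfrac14q(1-x)^2,\tag{14}$$
$$\frac{\dot\Theta}y=m-\Theta-\frac{\lambda(1+x)}2+\frac{m-1}4y,\qquad \frac{\dot y}y=2(\Theta-m)+q\big(1+(m-1)x\big)-\frac y2 .$$
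Substituting, we find
$$\dot d=2d^2-\alpha d+yI,\tag{15}$$
where
$$I=(4b-\tfrac32)(\Theta-m)+m-1+4b-\tfrac\lambda2(1+x)+q\Big[(1-x)\big(\tfrac{m-1}4+2b^2-b\big)+b\big(1+(m-1)x\big)+b_xF\Big].$$

We claim that $I>0$. The hypothesis $\ell\le\ell_m$ says that $\lambda\le\lambda_m:=2m+\frac{\ell_m-m}{m+1}$, and $\lambda_m<2m+1$. For $x<0$, therefore,
$$I=m+\tfrac12-\tfrac\lambda2(1+x)+q\Big[\tfrac{(m-1)(2+x)}8+\tfrac{3(3+x)}{32}\Big]>0 .$$
For $x>0$ we have $4b-\frac32=-x$. Using (14) and $2b^2-b\ge-\frac18$, we get $I\ge A+Bq$, where
$$A=2m+\tfrac12-x-\tfrac{\lambda_m}2(1+x)(2-x),\qquad 8B=2m-3+(m+2)x-(2m-1)x^2>0.$$

To bound $q$ from below, let $\gamma=2$ for $m\le4$ and $\gamma=3$ for $m=5,6$. Then $\gamma(\gamma+1)\le2m+2$. On $[0,1]$,
$$G\ge\frac{(1+\gamma)F^{m+1}}{(m+1)(1+\gamma x)},$$
because the difference vanishes at 1 and has derivative
$$-\frac{F^m(1-x)}{(1+\gamma x)^2}\Big[1+\gamma x-\frac{\gamma(\gamma+1)}{2m+2}(1+x)\Big]\le0 .$$
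With (12) and (13), this gives
$$q=\frac2{m+1}\Big[m-\ell\Big(1-\frac{(m+1)xG}{F^{m+1}}\Big)\Big]\ \ge\ q_-:=\frac2{m+1}\Big[m-\ell_m\frac{1-x}{1+\gamma x}\Big].$$
Multiplying out, we obtain:

| $m$ | $\lambda_m$ | $(1+\gamma x)\,q_-$ | $(1+\gamma x)(A+Bq_-)$ |
|---|---|---|---|
| 2 | $7/2$ | $1+3x$ | $(9+x-21x^2+19x^3)/8$ |
| 3 | $11/2$ | $(2+7x)/2$ | $(22+3x-51x^2+53x^3)/16$ |
| 4 | $77/10$ | $(3+21x)/5$ | $(47-7x-129x^2+161x^3)/40$ |
| 5 | $10$ | $20x/3$ | $(3+8x-43x^2+45x^3)/6$ |
| 6 | $85/7$ | $(50x-2)/7$ | $(1+49x-213x^2+235x^3)/28$ |

Apply $1\ge x$ to the constant terms. The five numerators are then at least $x$ times
$$10-21x+19x^2,\quad 25-51x+53x^2,\quad 40-129x+161x^2,\quad 11-43x+45x^2,\quad 50-213x+235x^2.$$
Each of these has negative discriminant. This proves the claim.

As $s\to+\infty$, $1-x$ decays exponentially. So does $y$, and so does $\Theta$ by (14). Since $m\ge2$, the positive part of $\alpha$ is integrable there. Near $s=-\infty$ we have $\alpha>0$. Hence $\exp\int_0^s\alpha$ is bounded above on $\mathbb R$.

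By (15), the function $D=d\exp\int_0^s\alpha$ is then strictly increasing and satisfies $\dot D\ge\delta D^2$ for some $\delta>0$. It blows up in finite forward time if it is ever positive, and in finite backward time if it is ever negative. This is a contradiction. ∎

## 7. Proof of the theorem

Let $m$ and $\kappa$ be as in Lemma 6. By Proposition 7, $z_*\in\mathcal E$. By Lemma 2, the apex is not in $\overline{\mathcal E}$. So the compact set $\Gamma\cap\Delta_\kappa$ separates these two boundary points of the triangle. By (F3), it has a component meeting both boundary arcs between them.

The arc through the vertex $p=-1$ meets $\Gamma$ only in $\Gamma_0$, by Lemmas 2 and 5. The arc through the vertex $p=1$ meets $\Gamma$ only in $\Gamma_1$, by Lemmas 1(2) and 5. The sets $\Gamma_0$ and $\Gamma_1$ are disjoint and open in $\Gamma$, so they cannot cover that component. Hence **$\Delta_\kappa$ contains a critical point**. It has $a>0$, by Lemma 5 and because $z_*\in\mathcal E$.

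For $3\le m\le6$ we have $\kappa=2$, and Proposition 4 proves the theorem for $n=4,5,6,7$.

**The case $n=3$.** Here $m=2$. Take critical points $z_j\in\Delta_{\kappa_j}$ with $\kappa_j\uparrow2$, converging to some $z\in\Delta_2$. If $z\ne z_0$, then $z$ is critical, because $\Gamma_0$ and $\Gamma_1$ are open. It has $a>0$ by Lemma 5, and Proposition 4 applies. It remains to exclude $z=z_0$.

The trajectory $z_0$ has $\lambda=0$ and $p\equiv1$. By (11) and (3), $q=\frac43(1-F_0^3/F^3)$ and $\Theta=4-q$. So it converges to the equilibrium
$$O=(\varphi,\rho,y,q,\Theta)=(0,0,\tfrac83,\tfrac43,\tfrac83).$$
The linearisation at $O$ has eigenvalues $-2,-\frac23$ in $(\varphi,\rho)$ and $-4,\frac43,\frac43$ in $(y,q,\Theta)$. Thus $O$ is hyperbolic, and its unstable manifold lies in $\{\varphi=\rho=0\}$.

Suppose $z_j\to z_0$, and fix a small closed ball about $O$ on which $P>0$. The trajectories $z_j$ come arbitrarily close to $O$. They must leave the ball afterwards, because $F\to0$ on them. Translate time so that this exit occurs at $s=0$. A subsequence converges to a nonconstant trajectory $z_\infty$ that stays in the ball for $s\le0$, and hence lies in the unstable manifold. It has $\varphi\equiv\rho\equiv0$, $|p|\le1$ and $\lambda\ge0$. As $s\to-\infty$, we have $p\to1$, $F\to0$ and $W\to0$.

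Since the $z_j$ are critical, $z_\infty$ cannot enter $\mathcal T$. By $(*)$, it cannot have $\lambda>0$ and end with $h\to0$ and $F_+>0$. We compare this with §5.

* If $p\equiv1$, then (11) gives $q=\frac43-\frac12\lambda F$. As $z_\infty$ is nonconstant, $\lambda>0$. So it ends with $h\to0$ and $F_+>0$, which is excluded.
* If $|p|<1$, then $W(-1)=0$ in (12) gives $\beta=-2\ell G(-1)$. If $\ell<0$, the trajectory enters $\mathcal T$. If $\ell>0$, then $\lambda>0$ and it ends with $h\to0$ and $F_+>0$. Both are excluded.

So $z_\infty$ is conical with $\ell=0$. It has $q\equiv\frac43$ and is defined on all of $\mathbb R$.

Divide the pair $(\varphi,\rho)$ of $z_j$ by its norm at $s=0$. A subsequence converges to a nonzero solution of (8) along $z_\infty$ with $\hat\rho\ge0$ on $\mathbb R$. Double zeros are impossible, so $\hat\rho>0$. This contradicts Proposition 7. Hence $z\neq z_0$, and the theorem holds for $n=3$ as well. ∎
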